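\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hermite's constant and the Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider vectors in $\R^d$ such that, for every hyperplane, at least $k$ of them have distance at least one from it. By an inequality of Hal\'asz, their random subset sum lies in a given small ball with probability $O(k^{-d/2})$. We find the asymptotically optimal constant in this inequality for every dimension and every sufficiently small radius. It is given by an extremal problem for quadratic forms. If $d\le 7$, then the constant equals $(2\gamma_d/\pi)^{d/2}$, where $\gamma_d$ is Hermite's constant, and the extremal examples come from the densest lattice packings. This formula fails if $d=8$. In the plane we also obtain the exact maximal probability of a single point for all large $k$. It is a normalized sum of cubes of binomial coefficients.
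\end{abstract}

\maketitle

\section{Introduction}

This work links the Littlewood--Offord problem to the geometry of numbers. It determines the optimal constant in Hal\'asz's inequality for small balls, and it gives a two-dimensional counterpart of the exact bound of Erd\H os.

Given a finite sequence $V=(v_1,\ldots,v_n)$ in $\R^d$, consider the random sum $S_V=\epsilon_1v_1+\cdots+\epsilon_nv_n$, where the $\epsilon_i$ are independent and uniformly distributed in $\{0,1\}$. The Littlewood--Offord problem asks for upper bounds on
\[
\rho_R(V)=\sup_{x\in\R^d}\PP\big(|S_V-x|\le R\big),\qquad R\ge0 .
\]
Using random signs instead merely rescales $R$. If $k$ of the vectors have length at least one and $R<\frac12$, then $\rho_R(V)\le 2^{-k}\binom{k}{\lfloor k/2\rfloor}$, and this is best possible. This is due to Erd\H os \cite{E} if $d=1$ and to Kleitman \cite{K} in general. The extremal sequences lie on a line, and one can say much more if $V$ is truly $d$-dimensional. Call $V$ \emph{$k$-spread} if, for every unit vector $\omega$, at least $k$ terms of $V$ satisfy $|\ip{v}{\omega}|\ge1$. Put
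\[
\rho_d(k,R)=\sup\{\rho_R(V) \mid V \text{ is a $k$-spread sequence in } \R^d\}.
\]
Hal\'asz \cite{H} showed that $\rho_d(k,R)=O(k^{-d/2})$ for fixed $d$ and $R$ (see \cite[Theorem 1.4]{TV} for this formulation). Inequalities of this type have become a standard tool (see, e.g., \cite{FJZ,KS,TV}).

The constant was left implicit in \cite{H}. Explicit estimates are due to Howard and Oskolkov \cite{Ho} and to Ferber, Jain, and Zhao \cite{FJZ}. The latter authors found the sharp bound on $\rho_0(V)$ under a different hypothesis, namely that $V$ consists of a given even number of bases. In that case repeated copies of one basis are extremal. Since a $k$-spread sequence contains $\lfloor k/d\rfloor$ disjoint bases, their result gives
\[
\rho_d(k,0)\le(1+o(1))\Big(\frac{2d}{\pi k}\Big)^{d/2}.
\]
To our knowledge, the optimal constant under Hal\'asz's hypothesis has not been known for any $d\ge2$. We show in Theorem~\ref{thm:main} that
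\[
\lim_{k\to\infty}k^{d/2}\rho_d(k,R)=\Big(\frac{2\eta_d}{\pi}\Big)^{d/2}
\]
for every $d$ and every sufficiently small $R\ge0$. Here $\eta_d^{-d}$ is the infimum of the determinants of the quadratic forms $\sum_v c(v)\ip{v}{\xi}^2$, where $c$ ranges over the finitely supported nonnegative weights on $\Z^d$ that put mass at least one outside of every hyperplane.

Recall that \emph{Hermite's constant} $\gamma_d$ is the largest value of $\min_{\xi\in\Z^d\setminus\{0\}}Q(\xi)$ over all positive definite quadratic forms $Q$ of determinant one. It describes the densest lattice packing of balls in $\R^d$. One always has $\eta_d\le\gamma_d$. We prove that equality holds if $d\le7$ (see Theorem~\ref{thm:hermite}). Thus, the optimal constants in these dimensions are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&7\\ \hline
(2\eta_d/\pi)^{d/2}&\frac{\sqrt2}{\pi^{1/2}}&\frac{4}{\sqrt3\,\pi}&\frac{4}{\pi^{3/2}}&\frac{8}{\pi^2}&\frac{16}{\pi^{5/2}}&\frac{64}{\sqrt3\,\pi^3}&\frac{64\sqrt2}{\pi^{7/2}}
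\end{array}
\]
For example, if $d=6$ or $d=7$, then extremal sequences consist of copies of the $27$ or $56$ minuscule weights of $E_6$ or $E_7$, respectively. The pattern ends in dimension eight, where $\frac{19}{10}\le\eta_8<2=\gamma_8$. We do not evaluate $\eta_d$ for $d\ge8$, but we show that it has the order of magnitude $d$ (see Proposition~\ref{prop:growth}).

Finally, in the plane one can go beyond asymptotics. Theorem~\ref{thm:plane} states that
\[
\rho_2(k,0)=\frac1{8^m}\sum_{j=0}^m\binom mj^3,\qquad m=\Big\lceil\frac k2\Big\rceil,
\]
for all large $k$.

The paper is arranged in the following way. Section~\ref{sec:prep} collects basic estimates. In Section~\ref{sec:structure} we show that a sequence with concentration of order $k^{-d/2}$ is close to a bounded part of a lattice. The optimal constant is derived in Section~\ref{sec:constant} and compared with Hermite's constant in Section~\ref{sec:hermite}. Section~\ref{sec:plane} treats the plane. The last section lists questions that remain open.

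\section{Preparatory Results}\label{sec:prep}

Throughout, the dimension $d$ is fixed, and $\|t\|$ denotes the distance from $t\in\R$ to the nearest integer. We write $\rho(V)=\rho_0(V)$. Changing the sign of a term does not affect $\rho_R(V)$. Conditioning on the omitted terms shows that $\rho_R(V)\le\rho_R(V')$ for every subsequence $V'$ of $V$. Both facts will be used freely.

We say that $V$ is \emph{$k$-spanning} if every linear hyperplane misses at least $k$ terms of $V$. In this case the $k$-th largest of the numbers $|\ip{v}{\omega}|$ is a positive continuous function on the unit sphere, and so a multiple of $V$ is $k$-spread. Hence $\rho_d(k,0)$ is the supremum of $\rho(V)$ over all $k$-spanning sequences.

A basis $u_1,\ldots,u_d$ of $\R^d$ is called \emph{good} if $\max_i|\ip{u_i}{\omega}|\ge\frac1d$ for every unit vector $\omega$. The matrix $U$ with columns $u_i$ then satisfies
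\begin{equation}\label{eq:good}
|Ux|\ge |x|/d\quad\text{and}\quad |U^Tx|\ge |x|/d\qquad\text{for all } x\in\R^d .
\end{equation}

\begin{lemma}\label{lem:bases}
If $V$ is $k$-spread, then one has:
\begin{itemize}
\item[(a)] $V$ contains $\lfloor k/d\rfloor$ disjoint good bases.
\item[(b)] $V$ has a subsequence $V'$ with at most $dk$ terms such that $d\cdot V'$ is $k$-spread.
\end{itemize}
\end{lemma}

\begin{proof}
We remove terms in $k$ rounds. In each round we remove a basis of the span of the remaining terms that has maximal volume among all such bases. By Cramer's rule, every remaining term is a linear combination of this basis with coefficients in $[-1,1]$. Thus, if some remaining term satisfies $|\ip v\omega|\ge1$, then some vector $u$ of the basis satisfies $|\ip u\omega|\ge\frac1d$.

Fewer than $k$ terms have been removed at the start of each of the first $\lfloor k/d\rfloor$ rounds. This gives (a). For (b), let $V'$ consist of all removed terms, and fix $\omega$. Either $V'$ contains all terms with $|\ip v\omega|\ge1$, or each of the $k$ rounds contributes a term with $|\ip u\omega|\ge\frac1d$.
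\end{proof}

For $R>0$ consider the probability density $g(\theta)=R^de^{-\pi R^2|\theta|^2}$ on $\R^d$. Its Fourier transform is $e^{-\pi|a|^2/R^2}$. Given $V$, put
\[
F(\theta)=\sum_{v\in V}\|\ip v\theta\|^2\qquad\text{and}\qquad Z(s)=\int_{\R^d}e^{-sF(\theta)}g(\theta)\,d\theta .
\]
The next result is the form of Hal\'asz's inequality that we need. The use of H\"older's inequality in its proof follows \cite{FJZ}.

\begin{lemma}\label{lem:halasz}
There is a constant $K=K(d)$ such that, for $k\ge d$ and $0<R\le1$, every $k$-spread sequence $V$ satisfies
\[
e^{-\pi}\rho_R(V)\le Z(2)\le Z(1)\le Kk^{-d/2}.
\]
\end{lemma}

\begin{proof}
Since $|\cos\pi t|\le e^{-2\|t\|^2}$, we get for every $x$
\[
e^{-\pi}\,\PP(|S_V-x|\le R)\le\E\, e^{-\pi|S_V-x|^2/R^2}\le\int\prod_{v\in V}|\cos\pi\ip v\theta|\,g(\theta)\,d\theta\le Z(2).
\]
Put $t=\lfloor k/d\rfloor$. By Lemma~\ref{lem:bases}(a) and H\"older's inequality, there is a good basis $u_1,\ldots,u_d$ with $Z(1)\le\int hg$, where $h(\theta)=\exp(-t\sum_i\|\ip{u_i}\theta\|^2)$. The function $h$ is periodic with mean at most $(\pi/t)^{d/2}$. By \eqref{eq:good}, its period cell has diameter at most $D=d^{3/2}$. Bounding $g$ by its maximum on each cell, we obtain
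\[
\int hg\le\Big(\frac\pi t\Big)^{d/2}\int R^d\exp\big(-\pi R^2\max\{|\theta|-D,0\}^2\big)\,d\theta .
\]
The last integral is bounded for $R\le1$.
\end{proof}

We now introduce the extremal problem. A \emph{weight} is a function $c\colon\Z^d\to[0,\infty)$ with finite support. For $\xi\in\R^d$, set
\[
Q_c(\xi)=\sum_vc(v)\ip v\xi^2\qquad\text{and}\qquad N_c(\xi)=\sum_{\ip v\xi\ne0}c(v).
\]
We call $c$ \emph{admissible} if $N_c(\xi)\ge1$ for every $\xi\ne0$. It is enough to check this for $\xi\in\Z^d$, because the integer points of any hyperplane lie in a rational hyperplane. Define
\[
\eta_d=\sup\big\{(\det Q_c)^{-1/d}\ \big|\ c\text{ is admissible}\big\}\qquad\text{and}\qquad C_d=\Big(\frac{2\eta_d}\pi\Big)^{d/2}.
\]
For $\xi\in\Z^d$ one has $Q_c(\xi)\ge N_c(\xi)$. Together with the weight given by the standard basis, this shows
\begin{equation}\label{eq:eta-gamma}
1\le\eta_d\le\gamma_d .
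\end{equation}
Replacing $\Z^d$ by the lattice generated by the support of an admissible weight does not increase $\det Q_c$. Thus, it suffices to consider weights whose support generates $\Z^d$.

If $Y$ is a sequence in $\Z^d$ and $x\in\Z^d$, then Fourier inversion gives
\begin{equation}\label{eq:inversion}
\PP(S_Y=x)=\int_{[-\frac12,\frac12]^d}\cos\pi\ip z\theta\prod_{y\in Y}\cos\pi\ip y\theta\,d\theta,\qquad\text{where } z=2x-\sum_{y\in Y}y .
\end{equation}
We record a standard local limit theorem.

\begin{lemma}\label{lem:local}
Let $c$ be a weight whose support generates $\Z^d$. Let $Y=Y_k$ consist of $(c(y)+o(1))k$ copies of each $y\in\supp c$. Then one has, as $k\to\infty$,
\[
k^{d/2}\rho(Y)\to\Big(\frac2\pi\Big)^{d/2}(\det Q_c)^{-1/2},
\]
and $|\PP(S_Y=x)-\PP(S_Y=x')|=O(|x-x'|\,k^{-(d+1)/2})$ uniformly in $x,x'\in\Z^d$.
\end{lemma}

\begin{proof}
The form $Q_c$ is positive definite, and $\theta=0$ is the only point of the cube where all $\ip y\theta$ are integers. Hence the product in \eqref{eq:inversion} has absolute value at most $e^{-\beta k|\theta|^2}$ for some $\beta>0$. This gives the second claim. For the first, substitute $\theta=t/\sqrt k$. The product converges to $\exp(-\pi^2Q_c(t)/2)$, whose integral is the asserted limit. Dominated convergence gives the upper bound uniformly in $x$, and choosing $x$ such that $z$ is bounded gives the lower bound.
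\end{proof}

\section{Sequences with large concentration}\label{sec:structure}

In this section we describe the $k$-spread sequences whose concentration has the largest possible order. We follow the strategy of Nguyen and Vu \cite{NV}: long sums of terms of $V$ lie in a set whose size is bounded by an $L^2$ estimate. For $R=0$ the outcome is essentially a special case of their inverse theorem. For $R>0$ we need an approximation within $O(R/\sqrt k)$ by a lattice that is not too fine, and so we give a full proof.

\begin{lemma}\label{lem:dual}
For every $\kappa>0$, there is a constant $K_1=K_1(d,\kappa)$ with the following property. Let $V$ be $k$-spread, where $k\ge d$, and assume $\rho_R(V)\ge\kappa k^{-d/2}$ for some $R\in(0,1]$. Then there is a subadditive function $\sigma\colon\R^d\to[0,\infty)$ with $\sigma(0)=0$ such that:
\begin{itemize}
\item[(a)] $\sum_{v\in V}\sigma(v)^2\le K_1$.
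\item[(b)] Any set of points with pairwise distances at least $R$ on which $\sigma\le\frac1{10}$ has at most $K_1k^{d/2}$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:halasz} gives $Z(2)\ge e^{-\pi}\kappa k^{-d/2}$. Let $\mu$ be the probability measure with density $e^{-2F}g/Z(2)$, and define
\[
\sigma(a)=\Big(\int\|\ip a\theta\|^2\,d\mu(\theta)\Big)^{1/2}.
\]
This function is subadditive. Since $Fe^{-2F}\le e^{-F}$, we get $\sum_v\sigma(v)^2=\int F\,d\mu\le Z(1)/Z(2)$. Thus, (a) follows from Lemma~\ref{lem:halasz}.

Let $a_1,\ldots,a_N$ be points as in (b), and put $P(\theta)=\sum_je^{2\pi i\ip{a_j}\theta}$. From $\cos2\pi t\ge1-2\pi^2\|t\|^2$ we obtain $\int|P|\,d\mu\ge N/2$. On the other hand, the separation of the points implies
\[
\int|P|^2g=\sum_{j,j'}e^{-\pi|a_j-a_{j'}|^2/R^2}\le K'N
\]
with a constant $K'=K'(d)$. Using the Cauchy--Schwarz inequality and $Z(4)\le Z(2)$, we conclude that $N/2\le(K'N/Z(2))^{1/2}$. This proves (b).
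\end{proof}

It is important that the number $r$ in the next statement does not depend on $\delta$.

\begin{proposition}\label{prop:structure}
For every $\kappa>0$ there is a number $r=r(d,\kappa)\in(0,1]$ such that, for every $\delta>0$, the following holds with suitable constants $L$ and $k_0$. Let $k\ge k_0$ and $0\le R\le r$, and let $V$ be a $k$-spread sequence with $\rho_R(V)\ge\kappa k^{-d/2}$. Then there is a matrix $A$ satisfying $|Ay|\ge8r|y|$ for all $y$ such that all but at most $\delta k$ terms of $V$ can be written as
\[
v=Ay_v+e_v\qquad\text{with}\quad y_v\in\Z^d,\quad|y_v|\le L,\quad|e_v|\le LR/\sqrt k .
\]
\end{proposition}

\begin{proof}
Assume first that $R>0$. Take $\sigma$ and $K_1$ from Lemma~\ref{lem:dual}. We proceed in three steps.

(I) At most $k/2$ terms satisfy $\sigma(v)^2>2K_1/k$. By Lemma~\ref{lem:bases}(a), the other terms contain a good basis if $k$ is large. Let $U$ be its matrix, and put $\Lambda=U\Z^d$. By \eqref{eq:good}, distinct points of $\Lambda$ have distance at least $\frac1d$. Set
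\[
\ell=\Big\lfloor\frac1{20d}\sqrt{\frac k{2K_1}}\Big\rfloor,\qquad h=\Big\lfloor\frac1{20}\sqrt{\frac{\delta k}{K_1}}\Big\rfloor,\qquad B=U\{0,1,\ldots,\ell\}^d .
\]
Then $\sigma\le\frac1{20}$ on $B$. All but at most $\delta k$ terms satisfy $\sigma(v)^2\le K_1/(\delta k)$. Fix such a term $v$. We have $\sigma\le\frac1{10}$ on $jv+B$ for $0\le j\le h$. Since $|B|=(\ell+1)^d$, Lemma~\ref{lem:dual}(b) gives an integer $M=M(d,\kappa)\ge1$ such that the following is true whenever $R\le\frac1d$:
\begin{itemize}
\item[$(*)$] If $J\subset\{0,\ldots,h\}$ and the sets $jv+B$ with $j\in J$ have pairwise distances at least $R$, then $|J|\le M$.
\end{itemize}
We put $r=1/(8d\,M!)$ and $A=U/M!$. Note that $|Ay|\ge8r|y|$. We may assume $h\ge2M$.

(II) Applying $(*)$ to $J=\{0,\ldots,M\}$, we find an integer $q$ with $1\le q\le M$ such that
\[
qv=\lambda+e,\qquad\text{where }\lambda\in\Lambda\text{ and }|e|<R .
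\]
We claim that $|e|\le2M^2R/h$. Suppose $e\ne0$, and put $p=\lceil R/|e|\rceil$. Then $R\le p|e|<2R$. For $1\le i\le M$ we have $ip|e|<2Mr\le\frac1{2d}$. Hence the distance from $ipqv$ to $\Lambda$ equals $ip|e|$, which is at least $R$. By $(*)$, the set $\{0,pq,\ldots,Mpq\}$ cannot be contained in $\{0,\ldots,h\}$. It follows that $p>h/M^2$, and this gives the claim. Therefore $v=Ay_v+e_v$ with $y_v=(M!/q)\,U^{-1}\lambda\in\Z^d$ and $|e_v|=|e|/q\le2M^2R/h$.

(III) It remains to bound $y_v$. Let $X$ be the largest absolute value of a coordinate of $U^{-1}v$. If $X>0$, put $p=\lceil(\ell+1)/X\rceil$. By \eqref{eq:good}, the sets $ipv+B$ with $0\le i\le M$ have pairwise distances at least $\frac1d\ge R$. So $(*)$ yields $Mp>h$, and thus $X\le2M(\ell+1)/h$. This is bounded in terms of $d$, $\kappa$, and $\delta$. Hence so is $y_v=M!\,U^{-1}(v-e_v)$.

Finally, let $R=0$. We apply the above to radii tending to zero. For a fixed $V$, there are only finitely many possibilities for $U$, the excluded terms, and the vectors $y_v$. One of them occurs for arbitrarily small radii, and for this choice all $e_v$ vanish.
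\end{proof}

\section{The optimal constant}\label{sec:constant}

We now compare small balls with single points. The errors $e_v$ in Proposition~\ref{prop:structure} can add up to a vector that is much longer than $R$. The point of the next argument is that this drift cannot increase the concentration.

\begin{proposition}\label{prop:upper}
Fix $\kappa>0$, a radius $R$ with $0\le R\le r(d,\kappa)$, and $\delta\in(0,\frac12)$. For infinitely many $k$, let $V=V_k$ be a $k$-spread sequence with at most $dk$ terms and $\rho_R(V)\ge\kappa k^{-d/2}$. Then there is a weight $c$ with $N_c(\xi)\ge1-\delta$ for all $\xi\ne0$ such that, along a subsequence,
\[
\limsup k^{d/2}\rho_R(V)\le\Big(\frac2\pi\Big)^{d/2}(\det Q_c)^{-1/2}.
\]
Moreover, if $R=0$, then $V$ consists, up to a linear automorphism of $\R^d$, of $(c(y)+o(1))k$ copies of each $y\in\supp c$ and at most $(\delta+o(1))k$ further terms.
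\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:structure}, and call $y_v$ the label of $v$. There are finitely many possible labels. Passing to a subsequence, we may assume that each label $y$ occurs $(c(y)+o(1))k$ times. Let $V'$ consist of the terms whose label is in $\supp c$. It omits at most $(\delta+o(1))k$ terms. Given $\xi\ne0$, let $\omega$ be a unit vector such that $A^T\omega$ is proportional to $\xi$. If $k$ is large, then $|e_v|<1$, and so $|\ip v\omega|\ge1$ implies $\ip{y_v}\xi\ne0$. This shows $N_c(\xi)\ge1-\delta$.

We replace $\Z^d$ by the lattice generated by $\supp c$, and we identify the latter with $\Z^d$. Distinct points of $A\Z^d$ still have distance at least $8r$, and $|y|=O(|Ay|)$ uniformly in $k$. The last assertion is now clear.

Fix a small number $\tau>0$. Split $V'$ into $V^{(1)}$ and $V^{(2)}$, where $V^{(1)}$ has $\lfloor\tau k\rfloor$ terms with each label in $\supp c$. If $\tau$ is small and $k$ is large, then $V^{(2)}$ is $\lceil k/4\rceil$-spread. For $i=1,2$, put
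\[
T_i=\sum_{v\in V^{(i)}}\epsilon_vy_v\qquad\text{and}\qquad E_i=\sum_{v\in V^{(i)}}\big(\epsilon_v-\tfrac12\big)e_v .
\]
The pairs $(T_1,E_1)$ and $(T_2,E_2)$ are independent. We have $\E|E_1|^2=O(\tau)$ and $\E|E_2|^2=O(1)$, with constants that do not depend on $\tau$. Since $\rho_R(V)\le\rho_R(V')$, it suffices to bound, uniformly in $x$, the probability of the event
\[
\mathcal A=\big\{|A(T_1+T_2)+E_1+E_2-x|\le R\big\}.
\]

Conditioning on the variables belonging to $V^{(1)}$ and using Chebyshev's inequality and Lemma~\ref{lem:halasz}, we get
\[
\PP(\mathcal A\text{ and }|E_1|>r)\le\PP(|E_1|>r)\cdot\rho_R(V^{(2)})=O(\tau k^{-d/2}).
\]
Now suppose that $\mathcal A$ occurs and $|E_1|\le r$. Then $y=T_1+T_2$ satisfies $|Ay+E_2-x|\le2r$. Given $E_2$, at most one $y\in\Z^d$ has this property. Denote it by $y(E_2)$, and let $p_1(z)=\PP(T_1=z)$. Conditioning on the variables belonging to $V^{(2)}$, we obtain
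\[
\PP(\mathcal A\text{ and }|E_1|\le r)\le\E\,p_1\big(y(E_2)-T_2\big),
\]
where the integrand is zero if $y(E_2)$ does not exist.

Lemma~\ref{lem:local} applies to $p_1$. In particular, $p_1=O_\tau(k^{-d/2})$. Hence the event $|E_2|>k^{1/4}$, which has probability $O(k^{-1/2})$, contributes $o(k^{-d/2})$. If $|E_2|\le k^{1/4}$, then $y(E_2)$ lies within $O(k^{1/4})$ of a point $y_0\in\Z^d$ that depends only on $x$ and $A$. By the second part of Lemma~\ref{lem:local}, replacing $y(E_2)$ by $y_0$ changes the integrand by $o(k^{-d/2})$. It follows that
\[
\PP(\mathcal A)\le\PP(T_1+T_2=y_0)+O(\tau k^{-d/2})+o(k^{-d/2}).
\]
We conclude by applying the first part of Lemma~\ref{lem:local} to $T_1+T_2$ and then letting $\tau$ tend to zero.
\end{proof}

We are ready for the main result of this section.

\begin{theorem}\label{thm:main}
For every $d\ge1$, there is a number $R_0>0$ such that
\[
\lim_{k\to\infty}k^{d/2}\rho_d(k,R)=\Big(\frac{2\eta_d}\pi\Big)^{d/2}\qquad\text{whenever } 0\le R\le R_0 .
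\]
\end{theorem}

\begin{proof}
Let $c$ be an admissible weight whose support generates $\Z^d$. The sequence with $\lceil c(y)k\rceil$ copies of each $y$ is $k$-spanning. Since $\rho_d(k,R)\ge\rho_d(k,0)$, Lemma~\ref{lem:local} shows that the lower limit is at least $(2/\pi)^{d/2}(\det Q_c)^{-1/2}$. Thus, it is at least $C_d$.

Put $R_0=r(d,C_d)/d$, and let $R\le R_0$. Suppose there is a number $C>C_d$ such that, for infinitely many $k$, some $k$-spread sequence satisfies $\rho_R(V)\ge Ck^{-d/2}$. By Lemma~\ref{lem:bases}(b), we may assume that $V$ has at most $dk$ terms, at the cost of replacing $R$ by $dR$. For every $\delta\in(0,\frac12)$, Proposition~\ref{prop:upper} gives a weight $c$ such that $c/(1-\delta)$ is admissible and
\[
C\le\Big(\frac2\pi\Big)^{d/2}(\det Q_c)^{-1/2}\le(1-\delta)^{-d/2}C_d .
\]
This is a contradiction if $\delta$ is small.
\end{proof}

\begin{remark}
The case $R=0$ can be stated in terms of linear equations. Consider a real $d\times n$ matrix $H$ such that every nontrivial linear combination of its rows has at least $k$ nonzero entries. Then every system $Hx=b$ has at most $(C_d+o(1))\,2^nk^{-d/2}$ solutions in $\{0,1\}^n$. The error term tends to zero as $k\to\infty$, uniformly in $n$, and $C_d$ cannot be lowered.
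\end{remark}

\section{Root lattices}\label{sec:hermite}

Our next goal is to evaluate $\eta_d$. We use the following classical facts (see \cite{B,V} and \cite[Chapter 1]{CS}). For $d=1,\ldots,8$, Hermite's constant is attained by the root lattice $\Lambda=A_1$, $A_2$, $D_3$, $D_4$, $D_5$, $E_6$, $E_7$, $E_8$, respectively, and up to similarity by no other lattice. If the roots have squared length two, then $\gamma_d^d=2^d/\det\Lambda$, where $\det\Lambda$ denotes the Gram determinant. These numbers are $1$, $\frac43$, $2$, $4$, $8$, $\frac{64}3$, $64$, $256$. For facts on root systems we refer to \cite{Bo}.

A basis of $\Lambda$ identifies $\Lambda$ with $\Z^d$, and the dual basis identifies the dual lattice $\Lambda^*$ with $\Z^d$. Thus, we may consider weights on $\Lambda^*$, and then $Q_c$ is a quadratic form on $\Lambda$.

\begin{proposition}\label{prop:roots}
Let $\Lambda$ be one of the lattices $A_1$, $A_2$, $E_6$, $E_7$, or $D_d$ with $d\ge3$. Then there is an admissible weight $c$ on $\Lambda^*$ with $Q_c(\xi)=|\xi|^2/2$.
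\end{proposition}

\begin{proof}
The lattice $D_d$ consists of the integer vectors with even coordinate sum. Give the weight $2^{1-d}$ to each point of $\{\pm\frac12\}^d\subset D_d^*$. Then $Q_c(\xi)=|\xi|^2/2$. If $\xi\ne0$, then changing a sign at a position where $\xi$ is nonzero shows that at most half of these points are orthogonal to $\xi$. Hence $N_c(\xi)\ge1$.

In the other cases there is a minuscule vector, that is, a nonzero vector of $\Lambda^*$ whose inner product with each root is $0$ or $\pm1$. Let $c$ be a positive constant on its orbit under the Weyl group and zero elsewhere. The degrees of the basic invariants of the four Weyl groups are
\[
(2),\qquad(2,3),\qquad(2,5,6,8,9,12),\qquad(2,6,8,10,12,14,18).
\]
Therefore the invariant polynomials $Q_c(\xi)$ and $P(\xi)=\sum_vc(v)\ip v\xi^4$ are multiples of $|\xi|^2$ and $|\xi|^4$, respectively. Choose the constant such that $Q_c(\xi)=|\xi|^2/2$. At a root we have $P=Q_c=1$, and so $P=Q_c^2$ identically. The Cauchy--Schwarz inequality gives $Q_c(\xi)^2\le N_c(\xi)P(\xi)$. It follows that $N_c(\xi)\ge1$ for $\xi\ne0$.
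\end{proof}

Conversely, minuscule vectors cannot be avoided.

\begin{lemma}\label{lem:stable}
Let $c_1,c_2,\ldots$ be admissible weights with $\det Q_{c_j}\to\gamma_d^{-d}$. After passing to a subsequence and applying elements of $\GL_d(\Z)$, the forms $Q_{c_j}$ converge to a form $Q$ that has determinant $\gamma_d^{-d}$ and minimum one on $\Z^d\setminus\{0\}$. For every $\xi\in\Z^d$ with $Q(\xi)=1$, one has
\[
N_{c_j}(\xi)\to1\qquad\text{and}\qquad\sum_{|\ip v\xi|\ge2}c_j(v)\to0 .
\]
\end{lemma}

\begin{proof}
All the forms are at least one on $\Z^d\setminus\{0\}$. So the first claim follows from Mahler's compactness theorem (see \cite[Chapter V]{C}) and the definition of $\gamma_d$. For the second, note that
\[
1\le N_{c_j}(\xi)\le Q_{c_j}(\xi)-3\sum_{|\ip v\xi|\ge2}c_j(v)
\]
and $Q_{c_j}(\xi)\to1$.
\end{proof}

\begin{theorem}\label{thm:hermite}
One has $\eta_d=\gamma_d$ if $d\le7$, and $\frac{19}{10}\le\eta_8<2=\gamma_8$.
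\end{theorem}

\begin{proof}
If $d\le7$, then Proposition~\ref{prop:roots} gives an admissible weight with $\det Q_c=2^{-d}\det\Lambda=\gamma_d^{-d}$. We conclude by \eqref{eq:eta-gamma}.

Let $d=8$, and recall that $E_8^*=E_8$. The roots of $E_8$ in a hyperplane form a simply laced root system of rank at most seven, and so there are at most $126$ of them. Hence giving the weight $\frac1{114}$ to each of the $240$ roots defines an admissible weight. Its form is $\frac{60}{114}|\xi|^2=\frac{10}{19}|\xi|^2$. This shows $\eta_8\ge\frac{19}{10}$.

Suppose $\eta_8=2$. Then Lemma~\ref{lem:stable} applies, and $Q$ is the form $|\xi|^2/2$ on $E_8$. Every nonzero $v\in E_8$ satisfies $\ip v\xi\ge2$ for some root $\xi$. Indeed, we may assume that $v$ is dominant, and all coefficients of the highest root with respect to the simple roots are at least two. Summing over the roots, we see that $\sum_{v\ne0}c_j(v)\to0$. This contradicts the admissibility of $c_j$.
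\end{proof}

In large dimensions the two constants still have the same order of magnitude.

\begin{proposition}\label{prop:growth}
There is an absolute constant $\beta>0$ such that $\beta d\le\eta_d\le\gamma_d\le d$ for every $d$.
\end{proposition}

\begin{proof}
The bound $\gamma_d\le d$ is Minkowski's. For the lower bound we may assume that $d$ is large. Gallager \cite[Chapter 2]{G} showed that there is some $\alpha>0$ with the following property. For every large multiple $n$ of six, there is an $\frac n2\times n$ matrix of zeros and ones, with six ones in each row, whose kernel modulo two has no nonzero vector with fewer than $\alpha n$ nonzero entries.

Choose $n$ with $2d\le n\le2d+4$. Append standard unit vectors as rows until the kernel $\Lambda\subset\Z^n$ of the matrix has rank exactly $d$. This lattice has the same Gram determinant as its orthogonal lattice in $\Z^n$. Hence Hadamard's inequality gives $\det\Lambda\le6^{n/2}$. A primitive vector of $\Lambda$ is nonzero modulo two, and so it has at least $\alpha n$ nonzero coordinates. Thus, assigning $1/(\alpha n)$ to each of the $n$ coordinate functionals defines an admissible weight on $\Lambda^*$. Its form is $|\xi|^2/(\alpha n)$. We obtain $\eta_d\ge\alpha n\,6^{-n/(2d)}$, as desired.
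\end{proof}

\section{Vectors in the plane}\label{sec:plane}

In this section $d=2$ and $R=0$. We set
\[
u_1=(1,0),\quad u_2=(0,1),\quad u_3=(-1,-1),\qquad q(w)=w_1^2-w_1w_2+w_2^2 .
\]
On nonzero integer vectors, $q$ takes the value one precisely at the vectors $\pm u_i$, and all its other values are at least three. The sequence with $m$ copies of each $u_i$ is $2m$-spanning. Its random sum is zero with probability
\[
f_m=\frac1{8^m}\sum_{j=0}^m\binom mj^3 .
\]
For a sequence $W$ in $\Z^2$, put $I(W)=\int_{[-\frac12,\frac12]^2}\prod_{w\in W}|\cos\pi\ip w\theta|\,d\theta$. We need to know this integral to second order.

\begin{lemma}\label{lem:second}
Fix $\tau\in\{3,4\}$. Let $W=W_m$ consist of $a_i$ terms equal to $\pm u_i$, where $i=1,2,3$, and of $j$ further terms $w\in\Z^2$ with $q(w)\ge\tau$. Assume that $\Delta=j+\sum_i|a_i-m|=o(m)$. Then one has, as $m\to\infty$,
\[
\frac{I(W)}{f_m}\le1-\frac{a_1+a_2+a_3+\tau j-3m}{3m}+o\Big(\frac{\Delta+1}m\Big).
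\]
\end{lemma}

\begin{proof}
Put $D(\theta)=\prod_i|\cos\pi\ip{u_i}\theta|^{a_i}$ and $G=\sum_ia_iu_iu_i^T$. Then
\[
\det G=a_1a_2+a_1a_3+a_2a_3=3m^2+2m\sum_i(a_i-m)+O(\Delta^2)
\]
and $w^TG^{-1}w=(1+o(1))\,2q(w)/(3m)$. The function $D$ is exponentially small away from the origin. Thus, the expansion $\log\cos t=-\frac{t^2}2-\frac{t^4}{12}+O(t^6)$ gives
\[
\int D=\frac{2}{\pi\sqrt{\det G}}\Big(1-\frac14\sum_ia_i(u_i^TG^{-1}u_i)^2+O(m^{-2})\Big)=\frac{2}{\pi\sqrt{\det G}}\Big(1-\frac{1+o(1)}{3m}\Big).
\]
If all $a_i$ equal $m$, then \eqref{eq:inversion} shows that $\int D$ differs from $f_m$ by an exponentially small amount. It follows that in general
\begin{equation}\label{eq:D}
\frac1{f_m}\int D=1-\frac{a_1+a_2+a_3-3m}{3m}+o\Big(\frac{\Delta+1}m\Big).
\end{equation}
This settles the case $j=0$.

Let $j\ge1$, and let $\nu$ be the probability measure with density proportional to $D$. The product of the $j$ further factors is at most the average of their $j$-th powers. Hence it is enough to show, for any vectors $w=w_m\in\Z^2$ with $q(w)\ge\tau$, that
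\begin{equation}\label{eq:extra}
\liminf\ \frac mj\int\big(1-|\cos\pi\ip w\theta|^j\big)\,d\nu(\theta)\ge\frac\tau3 .
\end{equation}
We may assume that either $w$ is constant or $|w|\to\infty$. The density of $t=\sqrt m\,\theta$ converges locally uniformly to a centered Gaussian density, for which $\ip wt$ has variance $2q(w)/(3\pi^2)$. If $w$ is constant, then $j=o(m)$ implies
\[
\frac mj\Big(1-\Big|\cos\frac{\pi\ip wt}{\sqrt m}\Big|^j\Big)\to\frac{\pi^2}2\ip wt^2 .
\]
So \eqref{eq:extra} follows from Fatou's lemma.

Now let $|w|\to\infty$. We use that $1-|\cos\pi s|^j\ge\frac12\min\{1,j\|s\|^2\}$. There is an absolute constant $\beta>0$ such that $\nu$ has density at least $\beta m$ on the disk $|\theta|\le m^{-1/2}$, and such that $\|\ip w\theta\|\ge\beta\min\{1,|w|/\sqrt m\}$ on at least half of this disk. Therefore the expression in \eqref{eq:extra} is at least a constant multiple of $\min\{m/j,|w|^2\}$, which tends to infinity.
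\end{proof}

\begin{theorem}\label{thm:plane}
If $k$ is sufficiently large and $m=\lceil k/2\rceil$, then
\[
\rho_2(k,0)=\frac1{8^m}\sum_{j=0}^m\binom mj^3 .
\]
\end{theorem}

\begin{proof}
We have $\rho_2(2m-1,0)\ge\rho_2(2m,0)\ge f_m$. Thus, it suffices to consider $k=2m-1$. Suppose that, for infinitely many $m$, there is a $k$-spanning sequence $V$ with $\rho(V)>f_m$. We derive a contradiction in three steps.

(I) We may assume that no proper subsequence of $V$ is $k$-spanning. Then no term is zero. Let $a$ be the largest number of terms on a line through the origin. Minimality implies that $V$ has exactly $k+a$ terms and that at least two lines contain $a$ terms. In particular, $V$ has at most $2k$ terms.

Note that $kf_m\to4/(\sqrt3\,\pi)=C_2$. After scaling $V$, we apply Proposition~\ref{prop:upper} along nested subsequences with $\delta\to0$. It gives weights $c$ with $\det Q_c\le\frac34$ such that $c/(1-\delta)$ is admissible. Hence Lemma~\ref{lem:stable} applies to the latter weights, and we may take $Q(\xi)=\xi_1^2+\xi_1\xi_2+\xi_2^2$. The minimal vectors of $Q$ are $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,-1)$. The only nonzero integer vectors whose inner products with all of them are $0$ or $\pm1$ are the vectors $\pm u_i$, and each minimal vector is orthogonal to exactly one $u_i$. So $c(u_i)+c(-u_i)\to\frac12$ for every $i$, and the total weight of all other vectors tends to zero.

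By a diagonal argument we may therefore assume, after changing coordinates and signs, that $V$ consists of $a_i=m+o(m)$ copies of $u_i$ and of $j=o(m)$ terms different from $\pm u_1,\pm u_2,\pm u_3$. The subsequence formed by the copies of the $u_i$ has concentration $(1+o(1))f_m$ by Lemma~\ref{lem:local}. Adding a term outside of $\Z^2$ would halve this. Thus, all terms of $V$ lie in $\Z^2$.

(II) Write $a=m+b$. Then $b=o(m)$ and $a_1+a_2+a_3+j=3m-1+b$. Since $a_i\le m+b$, we obtain
\[
2b+j+1\ge0\qquad\text{and}\qquad\Delta=O(|b|+j+1).
\]
Now \eqref{eq:inversion} and Lemma~\ref{lem:second} with $\tau=3$ give
\[
\frac{\rho(V)}{f_m}\le\frac{I(V)}{f_m}\le1-\frac{b+2j-1}{3m}+o\Big(\frac{|b|+j+1}m\Big).
\]
Using $j\ge0$ and $j\ge-2b-1$, one checks that $3(b+2j-1)\ge|b|+j+1$ unless $(b,j)$ is $(0,0)$, $(1,0)$, or $(-1,1)$. Hence, for large $m$, we must be in one of these three cases.

(III) Choose $x$ with $\PP(S_V=x)=\rho(V)$, and put $z=2x-\sum_{v\in V}v$. By \eqref{eq:inversion}, we have $\rho(V)\le I(V,z)$, where $(V,z)$ denotes $V$ with the additional term $z$. Now $\Delta$ is bounded. Thus, we get a contradiction whenever the numerator $a_1+a_2+a_3+\tau j-3m$ in Lemma~\ref{lem:second} is positive for $V$ or for $(V,z)$. By symmetry we may permute the $u_i$.

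If $(b,j)=(0,0)$, then $(a_1,a_2,a_3)=(m,m,m-1)$ and $z\equiv u_3\pmod2$. If $z=\pm u_3$, then \eqref{eq:inversion} gives $\rho(V)=f_m$, contrary to our assumption. Otherwise $q(z)\ge3$, and the numerator for $(V,z)$ equals two.

If $(b,j)=(1,0)$, then $(a_1,a_2,a_3)=(m+1,m+1,m-2)$. Again $z\equiv u_3\pmod2$, and so $z\ne0$. The numerator for $(V,z)$ is at least one.

If $(b,j)=(-1,1)$, then all $a_i$ equal $m-1$, and there is one further term $w$. If $q(w)\ge4$, then the numerator for $V$ with $\tau=4$ equals one. If $q(w)=3$, then $w\notin2\Z^2$. Since $z\equiv w\pmod 2$, we get $z\ne0$, and the numerator for $(V,z)$ is at least one. This completes the argument.
\end{proof}

\section{Final Comments and Open Problems}

We end with some questions that our methods leave unanswered.

Theorem~\ref{thm:main} holds in every dimension, but we have computed $\eta_d$ only for $d\le7$. In dimension eight we expect that the weight used in the proof of Theorem~\ref{thm:hermite} is optimal.

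\begin{conjecture}
One has $\eta_8=\frac{19}{10}$.
\end{conjecture}

More generally, it would be interesting to know whether $\eta_d<\gamma_d$ for all $d\ge8$, and whether $\eta_d/\gamma_d$ has a limit.

Our proof of Theorem~\ref{thm:plane} uses compactness and gives no explicit threshold for $k$. The formula also holds for $k\le2$, where both sides equal $\frac14$. We suspect that, as for the bound of Erd\H os, there are no exceptions.

\begin{conjecture}
For every $k\ge1$, one has $\rho_2(k,0)=f_{\lceil k/2\rceil}$.
\end{conjecture}

Finally, the restriction to small radii in Theorem~\ref{thm:main} cannot be dropped, since a large ball contains many points of the extremal lattice. We have not determined the best value of $R_0$, nor the optimal constant for larger radii.

\begin{thebibliography}{99}

\bibitem{B}
H.~F.~Blichfeldt, \emph{The minimum values of positive quadratic forms in six, seven and eight variables}, Math.\ Z.\ {\bf 39} (1935), 1--15.

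\bibitem{Bo}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{C}
J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem{CS}
J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, New York, 1999.

\bibitem{E}
P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 51} (1945), 898--902.

\bibitem{FJZ}
A.~Ferber, V.~Jain, and Y.~Zhao, \emph{On the number of Hadamard matrices via anti-concentration}, Combin.\ Probab.\ Comput.\ {\bf 31} (2022), 455--477.

\bibitem{G}
R.~G.~Gallager, \emph{Low-density parity-check codes}, MIT Press, Cambridge, Mass., 1963.

\bibitem{H}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period.\ Math.\ Hungar.\ {\bf 8} (1977), 197--211.

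\bibitem{Ho}
R.~Howard, \emph{Estimates on the concentration function of sets in $\R^d$: notes on lectures of Oskolkov}, lecture notes, University of South Carolina.

\bibitem{K}
D.~J.~Kleitman, \emph{On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors}, Adv.\ Math.\ {\bf 5} (1970), 155--157.

\bibitem{KS}
M.~Kwan and L.~Sauermann, \emph{Resolution of the quadratic Littlewood--Offord problem}, arXiv:2312.13826.

\bibitem{NV}
H.~Nguyen and V.~Vu, \emph{Optimal inverse Littlewood--Offord theorems}, Adv.\ Math.\ {\bf 226} (2011), 5298--5319.

\bibitem{TV}
T.~Tao and V.~Vu, \emph{The Littlewood--Offord problem in high dimensions and a conjecture of Frankl and F\"uredi}, Combinatorica {\bf 32} (2012), 363--372. arXiv:1002.5028.

\bibitem{V}
N.~M.~Vet\v cinkin, \emph{Uniqueness of classes of positive quadratic forms on which values of the Hermite constant are attained for $6\le n\le8$}, Trudy Mat.\ Inst.\ Steklov.\ {\bf 152} (1980), 34--86.

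\end{thebibliography}

\end{document}
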